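\documentclass[11pt]{article}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hq}{\mathcal H_0}
\newcommand{\Hl}{\mathcal H_\ell}
\newcommand{\Hr}{\mathcal H_r}
\newcommand{\Kl}{\mathcal K_\ell}
\newcommand{\Kr}{\mathcal K_r}
\newcommand{\Fl}{\mathcal F_\ell}
\newcommand{\Fr}{\mathcal F_r}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Ker}{\mathcal N}
\newcommand{\PF}{\operatorname{PF}}
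\newcommand{\LGD}{\operatorname{LGD}}
\newcommand{\RGD}{\operatorname{RGD}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}

\title{The regularity axioms for generalized Kato decompositions\\
in Banach algebras and on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\A$ be a complex unital Banach algebra. We show that the generalized
Saphar elements of $\A$ form a regularity, and that so do its left and its
right generalized Drazin invertible elements. For the algebra of operators
on a Hilbert space, this is the theorem of Aznay, Chabbabi and Zariouh on
pseudo-Fredholm operators. On every Banach space, we obtain the spectral
mapping theorem for the generalized Kato spectrum away from critical values;
any critical point can make it fail. Finally, we prove a converse to the
Hilbert-space theorem. If $X$ is isomorphic to $\ell^p(X)$, to $c_0(X)$, or
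to any other lattice sum of copies of itself, then each of the two regularity
axioms holds for the pseudo-Fredholm operators on $X$ if and only if $X$ is
isomorphic to a Hilbert space. In particular, both axioms fail on $c_0$, on
$C[0,1]$, and on $\ell^p$ and $L^p$ for $p\ne2$.
\end{abstract}

\section{Introduction and preliminaries}

Let $X$ be a Banach space; all spaces and algebras in this paper are complex.
We write $\B(X)$ for the bounded operators on $X$, $\Ker(T)$ and $\Ran(T)$ for
the kernel and the range of $T\in\B(X)$, and
$\Ran^\infty(T)=\bigcap_{n\ge1}\Ran(T^n)$. A space isomorphic to a Hilbert
space is called \emph{Hilbertian}.

An operator $S$ with closed range and $\Ker(S)\subseteq\Ran^\infty(S)$ is
\emph{semi-regular}. If in addition $SGS=S$ for some $G\in\B(X)$, then $S$ is a
\emph{Saphar operator}. A \emph{generalized Kato decomposition} of $T$ is a
pair $(M,N)$ of closed $T$-invariant subspaces such that $X=M\oplus N$, $T|_M$
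is semi-regular and $T|_N$ is quasinilpotent. The operators having one are the
\emph{pseudo-Fredholm} operators of Mbekhta~\cite{Mbekhta}. They form the class
$\PF(X)$, and
\[
 \sigma_{gK}(T)=\{\lambda\in\C:T-\lambda I\notin\PF(X)\}
\]
is the generalized Kato spectrum. Requiring $T|_M$ to be bounded below
(resp.\ surjective) gives the subclass $\LGD(X)$ (resp.\ $\RGD(X)$). Requiring
it to be a Saphar operator gives the \emph{generalized Saphar decompositions}
of \cite{DZ}.

Following Kordula and M\"uller~\cite{KM}, a nonempty subset $\mathfrak R$ of a
unital Banach algebra $\A$ is a \emph{regularity} if it satisfies the power
axiom and the B\'ezout axiom:
\begin{enumerate}[label=(R\arabic*)]
\item $a\in\mathfrak R\iff a^n\in\mathfrak R$, for all $a\in\A$ and $n\ge1$;
\item $ab\in\mathfrak R\iff a,b\in\mathfrak R$, for all pairwise commuting
$a,b,c,d\in\A$ with $ac+bd=1$.
\end{enumerate}
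The spectrum
$\sigma_{\mathfrak R}(a)=\{\lambda:a-\lambda\notin\mathfrak R\}$ then satisfies
$\sigma_{\mathfrak R}(f(a))=f(\sigma_{\mathfrak R}(a))$ for every
\emph{admissible} $f$, meaning that $f$ is holomorphic on an open set containing
$\sigma(a)$ and is constant on no component of that set
\cite[Theorem~1.4]{KM}. The semi-regular operators and the Saphar operators
are regularities in $\B(X)$; see \cite[Sections~12 and~13]{Muller}.
Lubansky~\cite{Lubansky} showed that the generalized Drazin invertible
elements are a regularity in any $\A$.

Aznay, Chabbabi and Zariouh recently proved that $\PF(H)$, $\LGD(H)$ and
$\RGD(H)$ are regularities for every Hilbert space $H$
\cite[Theorem~3.4 and Proposition~3.3]{ACZ}. Adapting an example of \cite{AC},
they also found one Banach space, built from $\ell^1$ and $\ell^2$, on which
(R1) fails for $\PF(X)$ \cite[Theorem~4.1]{ACZ}. Their paper does not decide
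(R2) on Banach spaces. We extend their results in three ways.

First, we remove the Hilbert space. Theorem~\ref{thm:algebra} states that the
generalized Saphar elements, and the left and the right generalized Drazin
invertible elements, are regularities in every unital Banach algebra. For
$\A=\B(H)$ these are the three classes of \cite{ACZ}. The proof does not use
closedness or complementation of subspaces, on which the criteria of
\cite[Theorem~3.1]{AC} and \cite[Proposition~2.2]{ACZ} rest. It uses instead an
element, called a separator, whose definition is unchanged under powers.

Second, Theorem~\ref{thm:mapping} shows that on every Banach space
\[
 f\bigl(\{\lambda\in\sigma_{gK}(T):f'(\lambda)\ne0\}\bigr)
 \subseteq\sigma_{gK}(f(T))\subseteq f(\sigma_{gK}(T)).
\]
By Corollary~\ref{cor:sharp}, equality holds on the right for all operators on
all Banach spaces exactly when $f'$ has no zeros.

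Third, we prove a converse. Theorem~\ref{thm:converse} shows that if $X$ is
isomorphic to a lattice sum of copies of itself, then either of (R1) and (R2)
for $\PF(X)$ forces $X$ to be Hilbertian. Thus, for an arbitrary Banach space
$Z$, the class $\PF(\ell^2(Z))$ is a regularity if and only if $Z$ is
Hilbertian. Some assumption on $X$ is unavoidable (Remark~\ref{rem:HI}).

We now fix the tools. A \emph{$T$-chain} for $x\in X$ is a sequence
$(x_n)_{n\ge0}$ with $x_0=x$, $Tx_{n+1}=x_n$ and
$\sup_{n\ge1}\|x_n\|^{1/n}<\infty$. The analytic core $\K(T)$ consists of the
vectors having a $T$-chain, and the quasinilpotent part $\Hq(T)$ of those with
$\|T^nx\|^{1/n}\to0$. We set
\[
 \F(T)=\K(T)+\Hq(T),\qquad \G(T)=\Ran(T)+\Hq(T).
\]
The subspaces $\K(T)$ and $\Hq(T)$ are invariant under every operator commuting
with $T$, and
\begin{equation}\label{eq:basic}
\begin{gathered}
 T\K(T)=\K(T),\qquad T^{-1}(\Hq(T))=\Hq(T),\\
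 \K(T^n)=\K(T),\qquad \Hq(T^n)=\Hq(T).
\end{gathered}
\end{equation}
We have $\K(T)=X$ if and only if $T$ is surjective, and $\K(Q)=\{0\}$ for
quasinilpotent $Q$. For semi-regular $S$, the space $\K(S)=\Ran^\infty(S)$ is
closed and contains $\Hq(S)$. These facts are standard; see
\cite{Aiena,ACZ,Mbekhta}. Hence, if $(M,N)$ is a generalized Kato decomposition
of $T$ and $P$ is the projection onto $N$ along $M$, then
\begin{equation}\label{eq:GKD}
\begin{gathered}
 \K(T)=\K(T|_M)\ \text{ and }\ \G(T)=T(M)\oplus N\ \text{ are closed},\\
 N\subseteq\Hq(T),\qquad (I-P)\Hq(T)\subseteq\K(T).
\end{gathered}
\end{equation}
The following lemma is valid on every Banach space.

\begin{lemma}[{\cite[Lemma~3.2]{ACZ}}]\label{lem:bezout}
If $A,B,C,D\in\B(X)$ commute pairwise and $AC+BD=I$, then
\begin{gather*}
 \K(AB)=\K(A)\cap\K(B),\qquad \Hq(AB)=\Hq(A)\oplus\Hq(B),\\
 \Hq(A)\subseteq\K(B),\qquad \Hq(B)\subseteq\K(A),\\
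 \F(AB)=\F(A)\cap\F(B),\qquad \G(A)=B^{-1}(\G(AB)),
\end{gather*}
the direct sum being algebraic.
\end{lemma}

We also recall that
\begin{equation}\label{eq:geninv}
 S\text{ semi-regular},\quad SGS=S
 \quad\Longrightarrow\quad S^nG^nS^n=S^n\quad(n\ge1).
\end{equation}
Indeed, if $x=S^ny$, then $SGx=x$, so
$Gx-S^{n-1}y\in\Ker(S)\subseteq\Ran(S^{n-1})$. Thus $Gx\in\Ran(S^{n-1})$, and
induction gives $S^{n-1}G^{n}x=Gx$, whence $S^nG^nx=x$.

\section{Separators and commuting idempotents}

Let $\A$ be a unital Banach algebra. For $a\in\A$, let $L_a$ and $R_a$ be the
operators $x\mapsto ax$ and $x\mapsto xa$ on $\A$, and put
\[
 \Kl(a)=\K(L_a),\qquad \Hl(a)=\Hq(L_a),\qquad \Fl(a)=\F(L_a).
\]
These are right ideals, not necessarily closed, and they are invariant under
left multiplication by elements commuting with $a$. The left ideals $\Kr(a)$,
$\Hr(a)$ and $\Fr(a)$ are defined in the same way from $R_a$. The product of two
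subspaces of $\A$ means the linear span of the products of their elements.
If $y\in\Hr(a)$ and $(x_n)$ is an $L_a$-chain for $x$, then
$\|yx\|\le\|ya^n\|\,\|x_n\|\to0$. Together with the symmetric estimate, this gives
\begin{equation}\label{eq:orth}
 \Hr(a)\Kl(a)=\{0\}=\Kr(a)\Hl(a).
\end{equation}

An element $s$ is \emph{Saphar} if $s\in s\A s$ and
$\Ker(L_s)\subseteq\bigcap_n s^n\A$. Left or right invertible elements are
Saphar. We write $a\in\A^{gS}$, and call $a$ \emph{generalized Saphar}, if
there is an idempotent $p$ commuting with $a$ such that
\[
 ap\ \text{ is quasinilpotent}\qquad\text{and}\qquad
 a(1-p)+p\ \text{ is Saphar}.
\]
If $a(1-p)+p$ can be chosen left (resp.\ right) invertible, we write
$a\in\A^{lgD}$ (resp.\ $a\in\A^{rgD}$) and call $a$ left (resp.\ right)
\emph{generalized Drazin invertible}. For such elements and their powers, see
Yan~\cite{Yan}.

The Saphar elements of $\B(X)$ are the Saphar operators. Indeed, if $S$ is a
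Saphar operator and $SV=0$, then $V=S^nG^nV$ by \eqref{eq:geninv}. Conversely,
if $S$ is a Saphar element, the projection $I-GS$ onto $\Ker(S)$ lies in every
$S^n\B(X)$. Therefore $\B(X)^{gS}$ consists of the operators with a generalized
Saphar decomposition. On a Hilbert space every operator with closed range has a
generalized inverse, so
\begin{equation}\label{eq:hilbert}
 \B(H)^{gS}=\PF(H),\quad \B(H)^{lgD}=\LGD(H),\quad \B(H)^{rgD}=\RGD(H).
\end{equation}

\begin{lemma}\label{lem:saphar}
If $s\in\A$ is Saphar, then $\Hl(s)\subseteq\Kl(s)$, $\Hr(s)\subseteq\Kr(s)$,
and every power $s^n$ is Saphar.
\end{lemma}

\begin{proof}
Let $sgs=s$. The operator $L_s$ is semi-regular, which gives the first
inclusion. Then $\Ker(L_{s^n})\subseteq\Hl(s)\subseteq\Kl(s)$, while
$s^ng^ns^n=s^n$ by \eqref{eq:geninv}; so $s^n$ is Saphar.

Let $y\in\Hr(s)$. As $1-gs\in\Ker(L_s)\subseteq\Kl(s)$, identity
\eqref{eq:orth} gives $y=(yg)s$, and hence $yg\in\Hr(s)$ by \eqref{eq:basic}.
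Repeating this, we see that $(yg^n)$ is an $R_s$-chain for $y$.
\end{proof}

We call $e\in\A$ a \emph{separator} of $a$ if
\[
 e\in\Hl(a)\cap\Hr(a),\qquad (1-e)\Hl(a)\subseteq\Kl(a),\qquad
 \Hr(a)(1-e)\subseteq\Kr(a).
\]
No commutation with $a$ is required. By \eqref{eq:basic}, $a$ and $a^n$ have
the same separators. The series in the next proof are modelled on those in
\cite[Lemma~2.1]{ACZ}, with chains replacing one-sided inverses.

\begin{lemma}\label{lem:correct}
If $a$ has a separator, then it has an idempotent separator commuting with $a$.
\end{lemma}

\begin{proof}
We omit $a$ from the notation for the ideals. If $e$ is a separator, then
$(1-e)e\in\Kl$ and $e\in\Hr$, so $e(1-e)e=0$ by \eqref{eq:orth}. Thus $e^2$ is
an idempotent. It is again a separator, since $1-e^2=(1-e)(1+e)$,
$(1+e)\Hl\subseteq\Hl$ and $\Hr(1+e)\subseteq\Hr$. We may therefore assume that
$e^2=e$.

Put $u=(1-e)ae\in\Kl\cap\Hl$ and $w=ea(1-e)\in\Kr\cap\Hr$. Then $ae-ea=u-w$.
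Choose an $L_a$-chain $(u_n)$ for $u$, with $\|u_n\|\le Cc^n$, and set
\[
 x_m=\sum_{n\ge0}u_{n+m+1}\,ea^n\quad(m\ge0),\qquad x=x_0.
\]
For every $\varepsilon>0$ we have $\|ea^n\|=O(\varepsilon^n)$. Hence the series
converge, $\|x_m\|=O(c^m)$ and $ax_{m+1}=x_m$, so that $x\in\Kl$. For
$\varepsilon<1/c$ the same bound gives $\|xa^m\|=O(\varepsilon^m)$, so that
$x\in\Hr$. By telescoping, $ax-xa=ue=u$. Consequently
\[
 a^mx=xa^m+\sum_{i=0}^{m-1}(a^iu)(ea^{m-1-i}),
\]
and $\|a^mx\|=O(m\varepsilon^m)$ for all small $\varepsilon$. Thus
$x\in\Kl\cap\Hl\cap\Hr$. In the same way, an $R_a$-chain $(w_n)$ for $w$ yields
\[
 y=\sum_{n\ge0}a^ne\,w_{n+1}\in\Kr\cap\Hl\cap\Hr,\qquad ya-ay=w.
\]

The element $v=e-x-y$ belongs to $\Hl\cap\Hr$ and commutes with $a$. For
$h\in\Hl$ we have $yh=0$ by \eqref{eq:orth}, so
$(1-v)h=(1-e)h+xh\in\Kl$. Symmetrically $\Hr(1-v)\subseteq\Kr$. Thus $v$ is a
separator, and $v^2$ has the required properties by the first paragraph.
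\end{proof}

\begin{proposition}\label{prop:criterion}
For $a\in\A$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $a\in\A^{gS}$;
\item $a$ has a separator and $a\in a\A a+\Hl(a)\Hr(a)$;
\item $a$ has a separator and $a\in a\A a+\Fl(a)\Fr(a)$.
\end{enumerate}
In this case $a(1-p)+p$ is Saphar for every idempotent separator $p$ commuting
with $a$. Moreover, such an $a$ lies in $\A^{lgD}$ if and only if $\Fr(a)=\A$,
and in $\A^{rgD}$ if and only if $\Fl(a)=\A$.
\end{proposition}

\begin{proof}
Let $p$ be any idempotent commuting with $a$ such that $ap$ is quasinilpotent,
and put $s=a(1-p)+p$. The operators $L_a$ and $L_s$ agree on $(1-p)\A$. On
$p\A$, the first is quasinilpotent and the second is the identity. Hence
$\Hl(s)$ and $\Kl(a)$ lie in $(1-p)\A$, and
\[
 \Hl(a)=\Hl(s)\oplus p\A,\qquad \Kl(s)=\Kl(a)\oplus p\A.
\]
The same holds on the right. It follows that $p$ is a separator of $a$ if and
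only if
\begin{equation}\label{eq:incl}
 \Hl(s)\subseteq\Kl(s)\quad\text{and}\quad\Hr(s)\subseteq\Kr(s),
\end{equation}
and that in this case
\begin{equation}\label{eq:FK}
 \Fl(a)=\Kl(s),\qquad \Fr(a)=\Kr(s).
\end{equation}

Assume (i), and choose $p$ so that $s$ is Saphar, say $sgs=s$. By
Lemma~\ref{lem:saphar}, $p$ is a separator. Since
\[
 a=a(1-p)g(1-p)a+(ap)p,\qquad ap\in\Hl(a),\quad p\in\Hr(a),
\]
we obtain (ii). Clearly (ii) implies (iii).

Assume (iii), and let $p$ be an idempotent separator commuting with $a$; one
exists by Lemma~\ref{lem:correct}. Then $ap$ is quasinilpotent, and
\eqref{eq:FK} gives $\Fl(a)\Fr(a)\subseteq s\A s$. Also
$a=s(1-p+ap)=(1-p+ap)s$, so $a\A a\subseteq s\A s$. Hence $a\in s\A s$. As
$s-a=sp(1-a)s$, we get $s\in s\A s$. By \eqref{eq:incl},
$\Ker(L_s)\subseteq\Kl(s)\subseteq\bigcap_ns^n\A$. Thus $s$ is Saphar.

The last assertion follows from \eqref{eq:FK}, because $\Kr(s)=\A$ if and only
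if $\A s=\A$, and $\Kl(s)=\A$ if and only if $s\A=\A$.
\end{proof}

\section{Regularity of generalized Saphar elements}

\begin{theorem}\label{thm:algebra}
In every unital Banach algebra $\A$, the sets $\A^{gS}$, $\A^{lgD}$ and
$\A^{rgD}$ are regularities.
\end{theorem}

\begin{proof}
All three sets contain $1$. We begin with (R1) for $\A^{gS}$. If $a\in\A^{gS}$,
with idempotent $p$ and Saphar element $s=a(1-p)+p$, then $a^n(1-p)+p=s^n$ is
Saphar by Lemma~\ref{lem:saphar}. So $a^n\in\A^{gS}$.

Conversely, let $a^n\in\A^{gS}$. A separator of $a^n$ is a separator of $a$, so
Lemma~\ref{lem:correct} provides an idempotent separator $p$ commuting with
$a$. Then $s=a(1-p)+p$ satisfies \eqref{eq:incl}, and $s^n$ is Saphar by
Proposition~\ref{prop:criterion} applied to $a^n$. Let $s^ngs^n=s^n$ and put
$z=s-sgs^n\in\A s$. Since $s^{n-1}z=0$,
\[
 z\in\Hl(s)\subseteq\Kl(s)\subseteq s^n\A.
\]
Hence $z=s^ngz\in s\A s$, and $s=z+sgs^n\in s\A s$. By \eqref{eq:incl}, $s$ is
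Saphar, and so $a\in\A^{gS}$.

Next let $a,b,c,d$ commute pairwise, with $ac+bd=1$.
Lemma~\ref{lem:bezout} applies to their left and to their right multiplication
operators, and we use it freely.

Suppose that $a,b\in\A^{gS}$, with separators $e_a$ and $e_b$. Then
$e=e_a+e_b$ belongs to $\Hl(ab)\cap\Hr(ab)$. If $h\in\Hl(a)$, then
$h\in\Kl(b)$, so $e_bh=0$ by \eqref{eq:orth}, and
\[
 (1-e)h=(1-e_a)h\in\Kl(a)\cap\Hl(a)\subseteq\Kl(a)\cap\Kl(b)=\Kl(ab).
\]
The same holds for $h\in\Hl(b)$, and hence for all $h\in\Hl(ab)$. The condition
on the right is symmetric, so $e$ is a separator of $ab$. Furthermore,
\[
 ab=(ca)\,b\,a+(db)\,a\,b.
\]
Apply Proposition~\ref{prop:criterion}(ii) to the middle factors $b$ and $a$.
This gives
\[
 ab\in ab\A ab+\Hl(b)\Hr(b)+\Hl(a)\Hr(a)\subseteq ab\A ab+\Hl(ab)\Hr(ab).
\]
Therefore $ab\in\A^{gS}$.

Suppose now that $ab\in\A^{gS}$, and let $p$ be an idempotent separator of $ab$.
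Write
\[
 p=u_a+u_b=w_a+w_b,
\]
where $u_a\in\Hl(a)$, $u_b\in\Hl(b)$, $w_a\in\Hr(a)$ and $w_b\in\Hr(b)$.
Then $e=u_aw_a\in\Hl(a)\cap\Hr(a)$. For $h\in\Hl(a)$ we have $w_bh=0$, so
$eh=u_aph=ph-u_bph$ and
\[
 (1-e)h=(1-p)h+u_bph\in\Kl(ab)+\Hl(b)\subseteq\Kl(a).
\]
For $h\in\Hr(a)$ we have $hu_b=0$, and likewise
$h(1-e)=h(1-p)+hpw_b\in\Kr(a)$. Thus $e$ is a separator of $a$. Moreover,
\[
 a=aca+d(ab)\in a\A a+\Hl(ab)\Hr(ab)\subseteq a\A a+\Fl(a)\Fr(a).
\]
Proposition~\ref{prop:criterion} gives $a\in\A^{gS}$, and by symmetry
$b\in\A^{gS}$. This proves (R2).

Finally, $\Fr(a^n)=\Fr(a)$, and $\Fr(ab)=\Fr(a)\cap\Fr(b)$ in the situation of
(R2). So $\{a:\Fr(a)=\A\}$ is a regularity. By
Proposition~\ref{prop:criterion}, its intersection with $\A^{gS}$ is
$\A^{lgD}$. The same argument with $\Fl$ applies to $\A^{rgD}$.
\end{proof}

By \eqref{eq:hilbert}, the case $\A=\B(H)$ is
\cite[Theorem~3.4 and Proposition~3.3]{ACZ}. From \cite[Theorem~1.4]{KM} we
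obtain the following consequence.

\begin{corollary}
The spectra associated with $\A^{gS}$, $\A^{lgD}$ and $\A^{rgD}$ satisfy the
spectral mapping theorem for all admissible functions. In particular, so does
the generalized Saphar spectrum of an operator on any Banach space.
\end{corollary}

\section{Spectral mapping on Banach spaces}

We return to the class $\PF(X)$, which may be larger than $\B(X)^{gS}$.

\begin{theorem}\label{thm:mapping}
Let $X$ be a Banach space, $T\in\B(X)$, and let $f$ be admissible for $T$. Then
\[
 f\bigl(\{\lambda\in\sigma_{gK}(T):f'(\lambda)\ne0\}\bigr)
 \subseteq\sigma_{gK}(f(T))\subseteq f(\sigma_{gK}(T)).
\]
Hence the last two sets differ by at most finitely many critical values of $f$,
and they coincide if $f'$ has no zero in $\sigma_{gK}(T)$.
\end{theorem}

\begin{proof}
For the second inclusion it suffices to show that $0\notin f(\sigma_{gK}(T))$
implies $f(T)\in\PF(X)$. Let $\lambda_1,\dots,\lambda_m$ be the distinct zeros
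of $f$ in $\sigma(T)$, and let $(M_i,N_i)$ be a generalized Kato decomposition
of $T-\lambda_iI$. For $i\ne j$, Lemma~\ref{lem:bezout} and \eqref{eq:GKD} give
\[
 N_j\subseteq\Hq(T-\lambda_jI)\subseteq\K(T-\lambda_iI)\subseteq M_i.
\]
Thus the projections onto the $N_i$ annihilate each other, and
$X=M\oplus N_1\oplus\dots\oplus N_m$ with $M=\bigcap_iM_i$. Each
$(T-\lambda_iI)|_M$ is a direct summand of a semi-regular operator, hence is
semi-regular. As the semi-regular operators form a regularity,
$f(T)|_M=f(T|_M)$ is semi-regular. Each $f(T)|_{N_i}$ is quasinilpotent, so
$f(T)\in\PF(X)$.

For the first inclusion, after translations, we assume that $0\in\sigma(T)$,
$f(0)=0$, $f'(0)\ne0$ and $f(T)\in\PF(X)$, and we show that $T\in\PF(X)$.
Write $f(z)=zg(z)$ and $B=g(T)$. Since $g(0)\ne0$, Lemma~\ref{lem:bezout}
applies to $f(T)=TB$. Let $P$ be the projection onto the quasinilpotent summand
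of a generalized Kato decomposition of $f(T)$. It need not commute with $T$, so
we consider
\[
 U=\frac1{2\pi i}\int_\Gamma f(\zeta)\,W(\zeta)PW(\zeta)\,d\zeta,
 \qquad W(\zeta)=(\zeta I-T)^{-1},
\]
where $\Gamma$ surrounds $\sigma(T)$ in the domain of $f$. From
$TW(\zeta)=\zeta W(\zeta)-I$ we get
\[
 TU-UT=f(T)P-Pf(T)=0.
\]
Since $\|f(T)^nU\|=O(\|f(T)^nP\|)$, we have $U\in\Hl(f(T))$, the ideals being
taken in $\B(X)$. For $h\in\Hq(f(T))$,
\begin{equation}\label{eq:derivative}
 f'(T)h-Uh=\frac1{2\pi i}\int_\Gamma f(\zeta)W(\zeta)(I-P)W(\zeta)h\,d\zeta
 \in\K(f(T)),
\end{equation}
because by \eqref{eq:GKD} the integrand lies in this closed subspace.

By Lemma~\ref{lem:bezout} for $L_T$ and $L_B$, we have $U=U_0+U_1$ with
$U_0\in\Hl(T)$ and $U_1\in\Hl(B)$. Moreover,
\[
 TU_0-U_0T=U_1T-TU_1\in\Hl(T)\cap\Hl(B)=\{0\}.
\]
Both $\Ran(U_1)\subseteq\Hq(B)$ and $\K(f(T))$ are contained in $\K(T)$. Hence
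\eqref{eq:derivative} gives
\begin{equation}\label{eq:U0}
 f'(T)h-U_0h\in\K(T)\qquad(h\in\Hq(T)).
\end{equation}
Write $f'(T)=f'(0)(I-TC)$, where $C$ is a holomorphic function of $T$, and put
\[
 V=\frac1{f'(0)}\sum_{n\ge0}(TC)^nU_0.
\]
The series converges in norm, $V$ commutes with $T$, and
$\|T^nV\|^{1/n}\to0$. In particular $\Ran(V)\subseteq\Hq(T)$ and
$V\K(T)=\{0\}$. For $h\in\Hq(T)$, the vector
$h'=f'(0)^{-1}\sum_n(TC)^nh$ lies in $\Hq(T)$ and satisfies $f'(T)h'=h$ and
$U_0h'=Vh$. So \eqref{eq:U0} yields $(I-V)\Hq(T)\subseteq\K(T)$.

It follows that $V(I-V)V=0$. Thus $P_0=V^2$ is a projection commuting with $T$,
and $(I-P_0)\Hq(T)\subseteq\K(T)$. Put $M_0=\Ker(P_0)$ and $N_0=\Ran(P_0)$.
Then $T|_{N_0}$ is quasinilpotent, and
\[
 \Ker(T|_{M_0})\subseteq M_0\cap\Hq(T)\subseteq\K(T)=\K(T|_{M_0})
 \subseteq\Ran^\infty(T|_{M_0}).
\]
These inclusions also show that $\G(T)=T(M_0)\oplus N_0$. But
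$\G(T)=B^{-1}(\G(f(T)))$ is closed, by Lemma~\ref{lem:bezout} and
\eqref{eq:GKD}. Therefore $T(M_0)=M_0\cap\G(T)$ is closed, and $(M_0,N_0)$ is a
generalized Kato decomposition of $T$.
\end{proof}

\section{One-sided inverses on self-similar spaces}

By a \emph{sequence lattice} we mean a Banach space $E$ of scalar sequences
which contains the unit vectors $e_k$, with $\|e_k\|=1$, and in which
$|\xi|\le|\eta|$ and $\eta\in E$ imply $\xi\in E$ and $\|\xi\|\le\|\eta\|$. Let
$E(X)$ be the space of sequences $(x_k)$ in $X$ with $(\|x_k\|)\in E$, normed by
$\|(\|x_k\|)\|_E$. We call $X$ \emph{self-similar} if it is isomorphic to
$E(X)$ for some sequence lattice $E$. Examples are $C[0,1]$ and, for any Banach
space $Z$ and $1\le p\le\infty$, the spaces $\ell^p(Z)$, $c_0(Z)$ and
$L^p([0,1];Z)$.

Fix an isomorphism of $X$ with $E(X)$. The coordinate maps become uniformly
bounded operators $\iota_k,\pi_k\in\B(X)$, with $\pi_k\iota_l=\delta_{kl}I$.
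Every bounded sequence $(T_k)$ in $\B(X)$ defines an operator $\diag(T_k)$ on
$X$, and
\begin{equation}\label{eq:diag}
 \pi_l\diag(T_k)=T_l\pi_l,\qquad \diag(T_k)\iota_l=\iota_lT_l.
\end{equation}

An operator of norm at most $C$ is a \emph{$C$-embedding} if it is bounded
below by $1/C$, and a \emph{$C$-surjection} if every $y$ in the target has a
preimage of norm at most $C\|y\|$. Spaces \emph{embed uniformly} in $Z$ if they
admit $C$-embeddings into $Z$ with one constant $C$. We use the following
results from the local theory of Banach spaces. Their real forms imply the
complex ones, with different constants.

\begin{enumerate}[label=(L\arabic*)]
\item (Kashin~\cite{Kashin}) There is $\kappa>0$ such that, for every even $m$,
some subspace $H_m\subseteq\C^m$ of dimension $m/2$ satisfies
$\|h\|_1\ge\kappa\sqrt m\,\|h\|_2$ for all $h\in H_m$.
\item (Bourgain~\cite{Bourgain}) There is $C$ such that, for every $\Lambda$,
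some $C$-embedding $\ell^1_n\to\ell^1_N$ has no left inverse of norm at most
$\Lambda$.
\item (Tzafriri~\cite{Tzafriri}) An infinite-dimensional space with an
unconditional basis contains uniformly complemented, uniformly isomorphic copies
of $\ell^p_n$, $n\ge1$, for some $p\in\{1,2,\infty\}$.
\item (Krivine~\cite{Krivine}; see \cite{Schep} for this form) Let $L$ be an
infinite-dimensional Banach lattice. Let $s(L)$ be the supremum of the $r\ge1$
for which there is $C$ such that
$\|\sum u_i\|\le C(\sum\|u_i\|^r)^{1/r}$ for all finite disjoint families in
$L$. Then, for every $m$, the lattice $L$ contains $m$ disjoint vectors that are
$2$-equivalent to the unit vector basis of $\ell^{s(L)}_m$.
\item (Kwapie\'n~\cite{Kwapien}) A space of type $2$ and cotype $2$ is
Hilbertian.
\end{enumerate}

We say that $Z$ has the \emph{projection property} if for every $C$ there is
$\Lambda(C)$ such that each $C$-embedding of a finite-dimensional Hilbert space
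into $Z$ has a left inverse of norm at most $\Lambda(C)$. Spaces of type $2$
have this property by Maurey's extension theorem; for results in the opposite
direction see \cite{CN,MP}. The case $r<2$ of the next lemma is the known
existence of badly complemented Euclidean subspaces of $\ell^r_m$; compare
\cite{BDGJN}.

\begin{lemma}\label{lem:type}
Let $Z\ne\{0\}$ have the projection property and let $1\le r\le2$. If the
spaces $\ell^r_N(Z)$, $N\ge1$, embed uniformly in $Z$, then $r=2$ and $Z$ has
type $2$.
\end{lemma}

\begin{proof}
The spaces $\ell^r_N(Z)$ have the projection property with a common function
$\Lambda$. We claim that there is $\delta>0$ such that, for all $N$, all even
$m$ and all linear maps $U:\C^m\to\ell^r_N(Z)$,
\begin{equation}\label{eq:claim}
 \frac{\|h\|_1}{4\sqrt m}\le\|Uh\|\le\|h\|_2\quad(h\in\C^m)
 \quad\Longrightarrow\quad \max_k\|Ue_k\|\ge\delta.
\end{equation}
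By (L1), $U|_{H_m}$ is a $(4/\kappa)$-embedding, so it has a left inverse
$V:\ell^r_N(Z)\to H_m$ with $\|V\|\le\Lambda(4/\kappa)$. Then $VU$ is a
projection of $\C^m$ onto $H_m$, and
\[
 m/2=\operatorname{tr}(VU)\le m\,\Lambda(4/\kappa)\max_k\|Ue_k\|.
\]
This proves the claim.

If $r<2$, take a unit vector $z\in Z$ and put
$Uh=m^{1/2-1/r}(h_kz)_{k\le m}$. By H\"older's inequality, $U$ satisfies the
hypothesis of \eqref{eq:claim}, whereas $\|Ue_k\|=m^{1/2-1/r}\to0$. Hence
$r=2$.

Fix $n$. Let $\varepsilon_1,\dots,\varepsilon_n$ be independent random signs,
and let $t$ be the least constant such that
$\mathbb E\|\sum_{i\le n}\varepsilon_iz_i\|^2\le t^2\sum_{i\le n}\|z_i\|^2$ for
all $z_i\in Z$. Choose $z_1,\dots,z_n$ with
\[
 \sum_i\|z_i\|^2=1,\qquad
 \mathbb E\Bigl\|\sum_i\varepsilon_iz_i\Bigr\|^2\ge t^2/4.
\]
Let $m\ge n$ be even, and let $k_1,\dots,k_n$ be uniformly distributed on
$\{1,\dots,m\}$, independent of each other and of the signs. The underlying
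probability space $\Omega$ has $N=(2m)^n$ points of equal mass, so
$L^2(\Omega;Z)$ is isometric to $\ell^2_N(Z)$. Define
\[
 Uh=\frac{\sqrt m}{t}\sum_{i=1}^n\varepsilon_ih_{k_i}z_i\in L^2(\Omega;Z).
\]
By the definition of $t$,
\[
 \|Uh\|^2\le m\sum_i\mathbb E|h_{k_i}|^2\,\|z_i\|^2=\|h\|_2^2.
\]
For the lower estimate, we first use the contraction principle for complex
coefficients, which has constant $2$. We then average over the $k_i$, using
Jensen's inequality and $\mathbb E|h_{k_i}|=\|h\|_1/m$. This gives
\[
 \|Uh\|\ge\frac{\sqrt m}{2t}
 \Bigl\|\sum_i\varepsilon_i|h_{k_i}|z_i\Bigr\|_{L^2}
 \ge\frac{\|h\|_1}{2t\sqrt m}\Bigl\|\sum_i\varepsilon_iz_i\Bigr\|_{L^2}
 \ge\frac{\|h\|_1}{4\sqrt m}.
\]
On the other hand, for every $k$,
\[
 t^2\|Ue_k\|^2\le m\,\mathbb E\Bigl(\sum_i\mathbf 1_{\{k_i=k\}}\|z_i\|\Bigr)^2
 =1+\frac1m\sum_{i\ne j}\|z_i\|\|z_j\|\le1+\frac nm\le2.
\]
By \eqref{eq:claim}, $t\le\sqrt2/\delta$. This bound does not depend on $n$, so
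$Z$ has type $2$.
\end{proof}

\begin{proposition}\label{prop:geometry}
Let $X$ be self-similar. If every bounded-below operator on $X$ is left
invertible and every surjective operator on $X$ is right invertible, then $X$
is Hilbertian.
\end{proposition}

\begin{proof}
We may assume $X\ne\{0\}$. We first make the hypothesis uniform. Suppose that
$j_k\in\B(X)$ are $C$-embeddings and that $j_k$ has no left inverse of norm at
most $k$. Then $\diag(j_k)$ is bounded below, so it has a left inverse $V$. By
\eqref{eq:diag}, the operators $\pi_kV\iota_k$ are uniformly bounded left
inverses of the $j_k$, a contradiction. Thus all $C$-embeddings in $\B(X)$ have
left inverses with norms bounded in terms of $C$. The same argument gives the
corresponding statement for $C$-surjections and right inverses.

Let $\alpha:Y\to X$ and $\beta:X\to Y$ have norm at most $C$, with
$\beta\alpha=I_Y$. Given a $C$-embedding $u:Y\to X$ and a $C$-surjection
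$w:X\to Y$, put
\[
 j=\iota_1u\beta+\iota_2(I-\alpha\beta),\qquad
 q=\alpha w\pi_1+(I-\alpha\beta)\pi_2.
\]
Then $j$ is a $C'$-embedding and $q$ is a $C'$-surjection, where $C'$ depends
only on $C$ and $X$. Also $j\alpha=\iota_1u$ and $\beta q=w\pi_1$. If $Vj=I$ and
$qV'=I$, then $(\beta V\iota_1)u=I_Y$ and $w(\pi_1V'\alpha)=I_Y$. Therefore
\begin{quote}
$(*)$\quad $u$ has a left inverse and $w$ has a right inverse, with norms
bounded in terms of $C$ and $X$ only.
\end{quote}

Let $X\cong E(X)$, and let $E_0$ be the closed span of the unit vectors in $E$.
Apply (L3) to $E_0$. The coordinate projections of $E$ have norm one and
converge strongly to the identity on $E_0$, and $E$ is isomorphic to a
complemented subspace of $X$. Hence, for some $p\in\{1,2,\infty\}$, there are
uniformly bounded maps $\alpha_n:\ell^p_n\to X$ and $\beta_n:X\to\ell^p_n$ with
$\beta_n\alpha_n=I$.

Let $b:\ell^1_n\to\ell^1_N$ range over the embeddings in (L2). If $p=1$, then
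$(*)$ for $u=\alpha_Nb$ gives uniformly bounded left inverses of the maps $b$.
If $p=\infty$, then $(*)$ for $w=b^*\beta_N$ gives uniformly bounded right
inverses of the maps $b^*$. Both conclusions contradict (L2), so $p=2$.

Now $(*)$ shows that $X$ has the projection property. So does $X^*$. Indeed, a
$C$-embedding $\ell^2_n\to X^*$ is the adjoint of a $2C$-surjection
$w:X\to\ell^2_n$, and the adjoint of a right inverse of $w$ is a left inverse of
$w^*$.

Let $E_1$ be the closed span of the coordinate functionals $e_k^*$ in $E^*$, and
put $r_0=s(E_0)$ and $r_1=s(E_1)$. If $u_1,\dots,u_m\in E_0$ are disjoint and
$x_1,\dots,x_m\in X$, then
\[
 \Bigl\|\sum_iu_i\otimes x_i\Bigr\|_{E(X)}=\Bigl\|\sum_i\|x_i\|u_i\Bigr\|_E.
\]
The analogous identity holds in $E(X)^*$ for disjoint $u_i\in E_1$ and
$x_i\in X^*$. By (L4), the spaces $\ell^{r_0}_m(X)$ embed uniformly in $X$, and
the spaces $\ell^{r_1}_m(X^*)$ embed uniformly in $X^*$. Lemma~\ref{lem:type}
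gives $r_0,r_1\ge2$. On the other hand,
\[
 m\le\Bigl\|\sum_{k\le m}e_k\Bigr\|\,\Bigl\|\sum_{k\le m}e_k^*\Bigr\|
 \qquad(m\ge1)
\]
implies $1/r_0+1/r_1\ge1$. Hence $r_0=r_1=2$, and Lemma~\ref{lem:type} shows
that $X$ and $X^*$ have type $2$. The latter implies that $X$ has cotype $2$,
and (L5) completes the proof.
\end{proof}

\section{Counterexamples and a characterization of Hilbert spaces}

Part (i) of the next lemma extends the argument of \cite[Proposition~5.1]{AC},
where $Q=0$.

\begin{lemma}\label{lem:split}
Let $S\in\B(X_1)$ and let $Q\in\B(X_2)$ be quasinilpotent.
\begin{enumerate}[label=(\roman*)]
\item If $S$ is surjective and
$\left(\begin{smallmatrix}S&U\\0&Q\end{smallmatrix}\right)$ is pseudo-Fredholm,
then $U=SV-VQ$ for some bounded $V:X_2\to X_1$.
\item If $S$ is bounded below and
$\left(\begin{smallmatrix}S&0\\U&Q\end{smallmatrix}\right)$ is pseudo-Fredholm,
then $U=VS-QV$ for some bounded $V:X_1\to X_2$.
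\item For any $S$, the operator $S\oplus I_{X_2}$ is pseudo-Fredholm if and
only if $S$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case let $T$ be the operator on $X_1\oplus X_2$, and let $(M,N)$ be a
generalized Kato decomposition of $T$. We use \eqref{eq:GKD}.

(i) We have $X_1=\K(T)=\K(T|_M)$. Since $\Ker(T|_M)\subseteq X_1=T(X_1)$ and
$T(M)$ is closed, the operator induced by $T$ on $M/X_1$ is injective with
closed range. It is also quasinilpotent, being similar to a restriction of $Q$.
Hence $M=X_1$. So $N=\{(-Vy,y):y\in X_2\}$ for a bounded $V$, and the invariance
of $N$ means that $U=SV-VQ$.

(ii) Here $\Hq(T)=X_2\supseteq N$. The closed subspace
$Y=M\cap X_2=\Hq(T|_M)$ is contained in $T(M)$, and \eqref{eq:basic} gives
$T(Y)=Y$. As $T|_Y$ is quasinilpotent, $Y=\{0\}$, so $N=X_2$. Thus $M$ is the
graph of a bounded $V:X_1\to X_2$, and its invariance means that $U=VS-QV$.

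(iii) We have $N\subseteq\Hq(T)\subseteq X_1$ and $X_2\subseteq\K(T)\subseteq M$.
Hence $(M\cap X_1,N)$ is a generalized Kato decomposition of $S$. The converse
is clear.
\end{proof}

The operator in part (i) below is a variant of that in
\cite[Theorem~4.1]{ACZ}. Part (ii) concerns the B\'ezout axiom.

\begin{proposition}\label{prop:examples}
Let $X$ be self-similar, and suppose that some surjective operator on $X$ is
not right invertible (resp.\ some bounded-below operator on $X$ is not left
invertible).
\begin{enumerate}[label=(\roman*)]
\item There are $T_0\in\B(X)\setminus\PF(X)$, a decomposition
$X=X_1\oplus X_2\oplus X_3$, and a surjective (resp.\ bounded-below) operator
$S\in\B(X_1)$ such that $T_0^n=S^n\oplus0\oplus I$ for all $n\ge2$.
\item There are $A\in\RGD(X)$ (resp.\ $A\in\LGD(X)$) and an invertible
$B\in\B(X)$ such that $AB=BA\notin\PF(X)$.
\end{enumerate}
\end{proposition}

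\begin{proof}
The spaces $X^2$ and $X^3$ are isomorphic to complemented subspaces of $X$. By
Lemma~\ref{lem:split}(iii), it suffices to construct the operators there and to
extend them by the identity.

Let $q$ be surjective and not right invertible. The right ideal $q\B(X)$
contains no invertible operator, and $\tilde q=\diag(q,q,\dots)$ is surjective.

For (i), put
\[
 S=\tilde q\pi_1,\qquad
 T_0=\begin{pmatrix}S&\iota_2\\0&0\end{pmatrix}\in\B(X^2).
\]
Then $S$ is surjective and $S\iota_2=0$, so $T_0^n=S^n\oplus0$ for $n\ge2$. If
$T_0$ were pseudo-Fredholm, Lemma~\ref{lem:split}(i) would give $\iota_2=SV$.
Then $I=\pi_2\iota_2=q\pi_2\pi_1V\in q\B(X)$, which is impossible.

For (ii), put
\[
 Q=\sum_{k\ge1}2^{-k}\iota_k\pi_{k+1},\qquad
 S=\begin{pmatrix}Q&\tilde q\pi_1\\0&\pi_2\end{pmatrix}\in\B(X^2),\qquad
 U=\begin{pmatrix}I\\0\end{pmatrix}:X\to X^2.
\]
Since $\|Q^n\|=O(2^{-n(n-1)/2})$, the operator $Q$ is quasinilpotent. Since
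$S(0,\iota_1x+\iota_2y)=(\tilde qx,y)$, the operator $S$ is surjective. Also
$SU=UQ$. On $X^2\oplus X$, the operators
\[
 A=\begin{pmatrix}S&0\\0&Q\end{pmatrix},\qquad
 B=\begin{pmatrix}I&U\\0&I\end{pmatrix}
 \qquad\text{satisfy}\qquad
 AB=BA=\begin{pmatrix}S&UQ\\0&Q\end{pmatrix}.
\]
Here $A\in\RGD(X^3)$ and $B$ is invertible. Suppose that $AB$ is
pseudo-Fredholm. Then $UQ=SV-VQ$ for some $V:X\to X^2$, with components $V_1$
and $V_2$. The first row of this equation is
\[
 Q=QV_1-V_1Q+\tilde q\pi_1V_2.
\]
Multiply it by $2^k\pi_k$ on the left and by $\iota_{k+1}$ on the right. We have
$\pi_kQ=2^{-k}\pi_{k+1}$, $Q\iota_{k+1}=2^{-k}\iota_k$ and
$\pi_k\tilde q=q\pi_k$. With $D_k=\pi_kV_1\iota_k$, we therefore obtain
\[
 I-(D_{k+1}-D_k)\in q\B(X)\qquad(k\ge1).
\]
Summing gives $nI-(D_{n+1}-D_1)\in q\B(X)$. But $(D_k)$ is bounded, so this
operator is invertible for large $n$, a contradiction.

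Now let $j$ be bounded below and not left invertible, and put
$\tilde j=\diag(j,j,\dots)$. We transpose the matrices, reverse all products and
interchange $\iota_k$ with $\pi_k$. For (i) this gives
\[
 S=\iota_1\tilde j,\qquad T_0=\begin{pmatrix}S&0\\\pi_2&0\end{pmatrix},
\]
and for (ii) it gives
\[
 Q=\sum_{k\ge1}2^{-k}\iota_{k+1}\pi_k,\qquad
 S=\begin{pmatrix}Q&0\\\iota_1\tilde j&\iota_2\end{pmatrix},\qquad
 U=\begin{pmatrix}I&0\end{pmatrix},\qquad
 B=\begin{pmatrix}I&0\\U&I\end{pmatrix},
\]
with $A=S\oplus Q$. Both operators $S$ are bounded below. If $T_0$ or $AB$ were
pseudo-Fredholm, Lemma~\ref{lem:split}(ii) would give
\[
 \pi_2=V\iota_1\tilde j\qquad\text{or}\qquad
 Q=V_1Q-QV_1+V_2\iota_1\tilde j,
\]
respectively. The reversed computations then produce an invertible operator in
the left ideal $\B(X)j$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:converse}
For a self-similar Banach space $X$, the following are equivalent:
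\begin{enumerate}[label=(\roman*)]
\item $X$ is Hilbertian;
\item $\PF(X)$ is a regularity;
\item $\PF(X)$ satisfies the power axiom \textup{(R1)};
\item $\PF(X)$ satisfies the B\'ezout axiom \textup{(R2)};
\item $T^2\in\PF(X)$ implies $T\in\PF(X)$;
\item $AB\in\PF(X)$ whenever $A\in\PF(X)$ and $B$ is an invertible operator
commuting with $A$.
\end{enumerate}
In particular, for any Banach space $Z\ne\{0\}$ and $1\le p\le\infty$, the class
$\PF(\ell^p(Z))$ is a regularity if and only if $p=2$ and $Z$ is Hilbertian.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:algebra} and \eqref{eq:hilbert} give (i)$\Rightarrow$(ii). The
implications (ii)$\Rightarrow$(iii)$\Rightarrow$(v) and (ii)$\Rightarrow$(iv)
are trivial. Since $A\cdot0+B\cdot B^{-1}=I$, (iv) implies (vi). If $X$ is not
Hilbertian, then by Proposition~\ref{prop:geometry} one of the two hypotheses of
Proposition~\ref{prop:examples} holds. Thus (v) and (vi) both fail.
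\end{proof}

The failure passes to larger spaces, and it shows that
Theorem~\ref{thm:mapping} is sharp.

\begin{corollary}\label{cor:sharp}
Suppose that $X$ has a complemented self-similar subspace which is not
Hilbertian; for instance, a complemented copy of $c_0$, or of $\ell^p$ with
$p\ne2$.
\begin{enumerate}[label=(\roman*)]
\item The class $\PF(X)$ violates \textup{(R1)} and both implications of
\textup{(R2)}.
\item Let $f$ be holomorphic on an open set $\Omega$ and constant on no
component of it. Then $\sigma_{gK}(f(T))=f(\sigma_{gK}(T))$ for all $T\in\B(X)$
with $\sigma(T)\subseteq\Omega$ if and only if $f'$ has no zero in $\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:geometry} and Lemma~\ref{lem:split}(iii), operators
$T_0$, $A$, $B$ as in Proposition~\ref{prop:examples} exist on $X$. The first
violates (R1). The pair $(A,B)$ violates one implication of (R2), and the pair
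$(AB,B^{-1})$ violates the other.

In (ii), sufficiency is Theorem~\ref{thm:mapping}. Suppose that
$f'(\lambda)=0$. For small $\varepsilon>0$ we have
\[
 f(\lambda+\varepsilon z)-f(\lambda)=z^k\psi(z),\qquad k\ge2,
\]
where $\psi$ is holomorphic and has no zeros on a disc centred at $0$ of radius
greater than $\max\{1,\|T_0\|,\|S\|\}$. Put $T=\lambda I+\varepsilon T_0$. Then
$\sigma(T)\subseteq\Omega$ and $\lambda\in\sigma_{gK}(T)$. However, the power
series of $z^k\psi(z)$ gives
\[
 f(T)-f(\lambda)I=S^k\psi(S)\oplus0\oplus\psi(1)I.
\]
This operator is pseudo-Fredholm, because $S^k\psi(S)$ is surjective or bounded
below. So $f(\lambda)\notin\sigma_{gK}(f(T))$.
\end{proof}

The two one-sided classes can be treated separately.

\begin{corollary}
Let $X$ be self-similar. Then $\LGD(X)$ is a regularity if and only if every
bounded-below operator on $X$ is left invertible, and $\RGD(X)$ is a regularity
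if and only if every surjective operator on $X$ is right invertible. In
particular, $\RGD(\ell^1)$ and $\LGD(c_0)$ are regularities, whereas
$\LGD(\ell^1)$ and $\RGD(c_0)$ are not.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{prop:examples}(i). Under the stated
conditions, $\LGD(X)=\B(X)^{lgD}$, respectively $\RGD(X)=\B(X)^{rgD}$, and
Theorem~\ref{thm:algebra} applies. Surjections on $\ell^1$ are right invertible
by the lifting property, and bounded-below operators on $c_0$ are left
invertible by Sobczyk's theorem. By Proposition~\ref{prop:geometry}, the other
condition fails in each of these two spaces.
\end{proof}

\begin{remark}\label{rem:HI}
Theorem~\ref{thm:converse} is false without an assumption on $X$. On the complex
hereditarily indecomposable space of Gowers and Maurey~\cite{GM}, every operator
has countable spectrum. A semi-regular operator cannot have $0$ on the boundary
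of its spectrum \cite[Section~12]{Muller}. Hence the semi-regular summand of
every generalized Kato decomposition on this space is invertible. So $\PF(X)$ is
the class of generalized Drazin invertible operators, which is a regularity
\cite{Lubansky}, although $X$ is not Hilbertian. We do not know whether
self-similarity can be weakened to $X\cong X\oplus X$ in
Theorem~\ref{thm:converse}.
\end{remark}

\end{document}
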